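\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{WHEN LOCALLY LINEAR EMBEDDING HAS FEW NEIGHBORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the spectral convergence of {\em locally linear embedding (LLE)} in the form in which it is implemented, with $K$ nearest neighbors and a regularizer equal to a fixed multiple of the trace of the local Gram matrix. The $n$ points are sampled from a compact manifold of dimension $d\ge2$, with or without boundary. It suffices that $K$ exceeds {\em a power of $\log n$}. This is optimal up to the power, and far below the threshold $n^{2/(d+2)}$ under which the LLE matrix does not even converge pointwise. The limit is a weighted Laplacian with the Neumann boundary condition. As a special case, we obtain the continuum limit of the random walk on the directed $K$-nearest neighbor graph, and show that this unweighted graph determines the sampling density at polylogarithmic degree.
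\end{abstract}
\maketitle

\section{Introduction}

Many unsupervised learning algorithms describe a point cloud by a few eigenvectors of a sparse matrix. Examples include eigenmap \cite{BN}, diffusion map (DM) \cite{CL} and locally linear embedding (LLE) \cite{RS,SR}. Under the manifold model, the basic question is what these eigenvectors converge to. For graph Laplacians with symmetric weights, the answer is known even when each of the $n$ points has only polylogarithmically many neighbors \cite{GGHS,CG}. The proofs compare a discrete Dirichlet energy with a continuous one. The LLE matrix $W$ has no such energy: it is not symmetric, its kernel is computed from the data, and its entries can be negative.

Wu and Wu determined the pointwise behavior of $W$ on closed manifolds and showed how it depends on the regularizer \cite{WW18}. Near a boundary, for a regularizer that vanishes relative to the local Gram matrix, they found an operator of mixed type \cite{WW}. They left open the spectral convergence of $I-W$, that of the matrix $(I-W)^\top(I-W)$ used by the algorithm, and the effect of the nearest neighbor scheme on both. Lyons \cite{Ly} analyzed their differential operator on the interval and the disc. Other pointwise calculations appear in \cite{THJ,TJ}, and \cite{GR,Lin} explain why the regularizer cannot be dropped. Among nonsymmetric matrices with positive entries, continuum limits are known for the random walk on a directed neighborhood graph \cite{HSJ} and for PageRank \cite{YCO}. The limit theorems for random samples in these works rest on pointwise consistency, which requires $K\gg n^{2/(d+2)}$ neighbors on a $d$-dimensional manifold. In practice $K$ is much smaller.

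In this paper, we study LLE with the $K$-nearest neighbor (KNN) scheme and the regularizer of the standard software, for $d\geq2$ and all $K$ between $\log^\beta n$ and $n/\log^\beta n$, where $\beta$ is a constant. First, we show that the rescaled matrix $W-I$ converges in the norm resolvent sense to a weighted Laplacian. This gives the spectral convergence of both $I-W$ and $(I-W)^\top(I-W)$. The condition on $K$ is optimal up to the value of $\beta$, since KNN graphs are disconnected when $K<c\log n$ \cite{BBSW}. Second, we show that the boundary condition is Neumann, however small the fixed regularization parameter is. Thus the standard LLE does not recover the isometric coordinates of a flat manifold in the large sample limit. Third, we show that the stationary distribution of the directed KNN graph recovers the sampling density. This problem was raised in \cite{LA}. It was solved in \cite{HSJ} for degrees above $n^{2/(d+2)}$, and simulations there suggested that much smaller degrees suffice.

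The main difficulty is that each row of $W$ has a random drift which is much larger than the terms that survive in the limit. The same difficulty arises for nonreversible random walks in random environment. The renormalization theorems of Bricmont and Kupiainen \cite{BK} and of Sznitman and Zeitouni \cite{SZ} allow a small fixed disorder, but require $d\ge3$ and an exactly isotropic law. Our disorder tends to zero logarithmically, but we must include $d=2$, and the law is only approximately symmetric. We construct approximately harmonic coordinates, a classical tool in homogenization \cite{Ko}, by summing a perturbation series up to order $\log n$. Expansions of averaged operators are used in \cite{Bo}, and self-energies with vanishing sum and doubly connected graphs are central to the work \cite{YYY} on band matrices. We borrow these ideas.

The rest of the paper has the following structure. Section \ref{sec:review} recalls the algorithm and Section \ref{sec:prelim} introduces the model. Section \ref{sec:main} contains the asymptotic analysis and the main result. Sections \ref{sec:DM} and \ref{sec:knn} give the consequences for the embedding and for the directed KNN graph, and Section \ref{sec:disc} discusses what remains open. The technical proofs are in the Appendices.

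\section{Review locally linear embedding}\label{sec:review}

Let $\{x_i\}_{i=1}^n\subset\R^p$, and let $\mathcal N_i$ index the $K$ nearest neighbors of $x_i$ other than $x_i$. The local data matrix $G_i\in\R^{p\times K}$ has columns $x_j-x_i$, $j\in\mathcal N_i$. The $i$-th row of the {\em LLE matrix} $W$ vanishes outside $\mathcal N_i$. On $\mathcal N_i$ it is the minimizer of $|G_iw|^2+c_i|w|^2$ subject to $\sum_jw_j=1$. We take the regularizer
\[
c_i=\eta\tr(G_i^\top G_i),\qquad \eta\in(0,\infty]\ \text{fixed}.
\]
With $\eta=10^{-3}$, this is the choice in the code of Roweis and Saul when $K>p$, and the default in scikit-learn \cite{sk}. Put $m_1=G_i\mathbf 1/K$ and $m_2=G_iG_i^\top/K$. By \cite[Section 2]{WW}, for $j\in\mathcal N_i$,
\begin{equation}\label{eq:W}
W_{ij}=\frac{1-\mathbf T\cdot(x_j-x_i)}{K(1-\mathbf T\cdot m_1)},\qquad \mathbf T=(m_2+\eta\tr(m_2)I)^{-1}m_1 .
\end{equation}
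When $\eta=\infty$ the inverse is read as zero, and $W$ is the transition matrix of the simple random walk on the directed KNN graph. Since $\tr(m_2)I\succeq m_2\succeq m_1m_1^\top$, we have $0\le\mathbf T\cdot m_1\le1/(1+\eta)$. The drift of the $i$-th row is
\begin{equation}\label{eq:drift}
\sum_jW_{ij}(x_j-x_i)=\sM m_1,\qquad \sM=\frac{I-m_2(m_2+\eta\tr(m_2)I)^{-1}}{1-\mathbf T\cdot m_1}.
\end{equation}
Note that $\sM$ is a smooth function of $(m_1,m_2)$ and is even in $m_1$. The output of LLE consists of the eigenvectors of $(I-W)^\top(I-W)$ with the smallest eigenvalues, the constant vector being discarded.

\section{Preliminaries for LLE under the manifold setup}\label{sec:prelim}

\subsection{Main assumptions}
The following are in force throughout.

\begin{Assumption}
$M\subset\R^p$ is a compact, connected, smooth submanifold of dimension $d\ge2$. Its boundary is smooth or empty.
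\end{Assumption}

\begin{Assumption}
The points $x_1,\dots,x_n$ are i.i.d.\ with a smooth density $P>0$ on $M$.
\end{Assumption}

We also write $P$ for the measure $P\,dV$. Let $|B^d|$ be the volume of the unit ball in $\R^d$, and put
\[
\epsilon=\Big(\frac{K}{n|B^d|}\Big)^{1/d},\qquad L=\epsilon^{-2}(W-I),\qquad \Lambda=\log n .
\]
The number of neighbors satisfies
\begin{equation}\label{eq:K}
\Lambda^\beta\le K\le n\Lambda^{-\beta}
\end{equation}
for an exponent $\beta$ specified in each statement. The constants $C,c>0$ may depend on $M$, $P$ and $\eta$, but a constant $C$ in an exponent depends only on $d$. The sample size is sufficiently large in terms of all fixed parameters. We write $\br{x}=1+|x|$ and $B_\ell=\{x\in\R^d:|x|\le\ell\}$.

\subsection{The limit operator}
Define
\begin{equation}\label{eq:L}
\cL f=\frac{P^{-2/d}}{2(d+2)}\big(\Delta f+2\alpha\nabla\log P\cdot\nabla f\big),\qquad \alpha=\frac{d\eta}{1+d\eta}\in(0,1],
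\end{equation}
on $\{f\in H^2(M):\partial_\nu f=0\text{ on }\partial M\}$, where $\nu$ is the outward normal. It is self-adjoint in $L^2(P^{2\alpha+2/d}dV)$. We denote by $\cL^*$ its adjoint in $L^2(P)$.

By \eqref{eq:drift} and the central limit theorem for $m_1$, applying $L$ to a smooth function $f$ produces fluctuations of order $\alpha|\nabla f|/(\epsilon\sqrt K)$. These diverge when $K\ll n^{2/(d+2)}$, so in that range $\cL$ is not the pointwise limit of $L$.

\section{Asymptotic analysis of LLE with few neighbors}\label{sec:main}

The analysis has four steps.

\smallskip
Step 1: In Subsection \ref{sub1}, we bound the perturbation series of a random drift whose law is approximately invariant under point reflections.

\smallskip
Step 2: In Subsection \ref{sub2}, we use the series to displace the sample points slightly. The matrix $W$ is unchanged, but it becomes pointwise consistent for functions evaluated at the displaced points.

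\smallskip
Step 3: In Subsection \ref{sub3}, we solve the model equation in a half-space, where the kernel can change sign.

\smallskip
Step 4: In Subsection \ref{sub4}, we combine these results to invert $I-L$, and deduce the spectral convergence.

\subsection{Perturbation series of a random drift}\label{sub1}
Let $H:\R^d\to\R^d$ be an odd function with
\begin{equation}\label{eq:H}
|H(x)|\le C_d\br x^{1-d},\qquad|\nabla H(x)|\le C_d\br x^{-d}.
\end{equation}
It acts by convolution and maps functions to vector fields. A kernel $V(x,y)$ with values in row vectors maps vector fields to functions.

\begin{proposition}\label{prop:series}
Let $N\ge2$ be even, $N\le\ell\le e^N$ and $1\le m\le N$. Let $V_1,\dots,V_m$ be random kernels with the following properties.
\begin{enumerate}
\item[(V1)] $|V_k|\le1$, and $V_k(x,y)=0$ unless $|x|\le\ell$ and $|x-y|\le N$.
\item[(V2)] The restrictions of $x\mapsto(V_k(x,\cdot))_k$ to two sets at distance greater than $N$ are independent.
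\item[(V3)] For every $o\in B_{2\ell}$, the family $(V_k)$ can be coupled with a copy $(V_k')$ so that
\[
\EE|V_k(x,y)+V_k'(2o-x,2o-y)|\le\br{x-o}/\ell .
\]
\end{enumerate}
Then, for every constant unit vector $e$ and every $x\in B_\ell$,
\[
\big(\EE|HV_1\cdots HV_me(x)|^N\big)^{1/N}\le N^{Cm}.
\]
\end{proposition}

Taking absolute values would cost a factor $\ell$ at each order. In our application $\ell$ can be a power of $n$, while $N$ is about $\log^2n$. The proof is in Appendix \ref{app:series}.

\subsection{Displacement of the sample points}\label{sub2}
Here $x$ also denotes the inclusion $M\to\R^p$, and operators act on each coordinate.

\begin{theorem}[Corrector]\label{thm:corr}
Suppose $\partial M=\emptyset$ and the points form a Poisson process of intensity $nP$, where $P$ is any smooth positive function. For every $a>0$ there is $\beta=\beta(a,d)$ such that, under \eqref{eq:K}, with probability at least $1-n^{-3}$ there are vectors $\chi_i\in\R^p$ satisfying, for all $i,j$,
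\[
|\chi_i|\le\Lambda^{-a},\qquad|\chi_i-\chi_j|\le\Lambda^{-a}(\epsilon+|x_i-x_j|),\qquad
\big|[L(x+\chi)]_i-\cL x(x_i)\big|\le\Lambda^{-a}.
\]
\end{theorem}

The proof is in Appendix \ref{app:corr}.

\subsection{The kernel near the boundary}\label{sub3}
Let $\mathbb H=\{(y,t):y\in\R^{d-1},\,t\ge0\}$. Define $r(t)$ by requiring that $D_t=\{z:|z|\le r(t),\ z_d\ge-t\}$ has volume $|B^d|/2$. It decreases from $r(0)=1$ to $r_\infty=2^{-1/d}$, which it reaches at $t=r_\infty$. Put $\sigma_k(t)=\int_{D_t}z_d^k\,dz$ and $\varsigma(t)=\int_{D_t}|z|^2dz$. The continuum version of \eqref{eq:W} at a point $x=(y,t)$ is
\[
\mathcal Wu(x)=\frac{\int_{D_t}(1-T(t)z_d)\,u(x+z)\,dz}{\int_{D_t}(1-T(t)z_d)\,dz},\qquad T=\frac{\sigma_1}{\sigma_2+\eta\varsigma}.
\]
For $t\ge r_\infty$ this is the average over a ball. For small $t$ and small $\eta$ the kernel has a negative part, and there is no maximum principle.

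\begin{proposition}\label{prop:half}
Let $\ell\ge2$. Let $h$ vanish for $t>\ell$ and change sign under translation by $\ell$ in each $y_k$. Then there are $f$ and $g$, linear in $h$ and with the same antiperiodicity, such that $(I-\mathcal W)(f+g)=h$ and
\[
\big\|\br t^{1/2}\big(|\nabla^2f|+\br t^{-1}|\nabla f|+|g|\big)\big\|\le C\log\ell\,\|\br t^{1/2}h\|,
\]
where the norms are those of $L^2([0,\ell]^{d-1}\times[0,2\ell])$.
\end{proposition}

The proof is in Appendix \ref{app:half}. At each tangential frequency, we subtract from the kernel a rank-one term that turns it into a contraction.

\subsection{Resolvent convergence and the main result}\label{sub4}
Given a partition $M=\bigcup_iU_i$, let $Ev=\sum_iv_i1_{U_i}$, and let $(\Pi f)_i$ be the $P$-average of $f$ over $U_i$.

\begin{theorem}[Resolvent convergence]\label{thm:res}
For every $a>0$ there is $\beta=\beta(a,d)$ such that, under \eqref{eq:K}, the following holds with probability at least $1-n^{-2}$. The matrix $I-L$ is invertible, and there is a partition with $|nP(U_i)-1|\le\Lambda^{-a}$ and $U_i\subset B(x_i,\Lambda^{-a})$ for which
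\[
\big\|E(I-L)^{-1}\Pi-(1-\cL)^{-1}\big\|_{L^2(P)\to L^2(P)}\le\Lambda^{-a}.
\]
\end{theorem}

The proof is in Appendix \ref{app:res}. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\cL$, and $\mu_1\le\mu_2\le\cdots$ those of $\cL^*\cL$. Put $\|v\|_n^2=n^{-1}\sum_i|v_i|^2$.

\begin{theorem}[Spectral convergence]\label{thm:main}
Fix $k$. On the event of Theorem \ref{thm:res}, the following hold.
\begin{enumerate}
\item The $k$-th eigenvalue of $I-W$, ordered by modulus and counted with algebraic multiplicity, is $\epsilon^2(\lambda_k+O(\Lambda^{-a}))$.
\item The $k$-th smallest eigenvalue of $(I-W)^\top(I-W)$ is $\epsilon^4(\mu_k+O(\Lambda^{-a}))$.
\item In either case, let $v$ be a corresponding eigenvector with $\|v\|_n=1$. Then $\|v-(f(x_i))_i\|_n=O(\Lambda^{-a})$ for some $f$ with $-\cL f=\lambda_kf$, respectively $\cL^*\cL f=\mu_kf$. The same holds for $I-W^\top$ and $-\cL^*$.
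\end{enumerate}
\end{theorem}

\begin{proof}
The map $\tilde Ev=\sum_i(nP(U_i))^{-1/2}v_i1_{U_i}$ is an isometry, and $\tilde E-E$ and $\tilde E^*-\Pi$ are $O(\Lambda^{-a})$. Hence $\tilde E(I-L)^{-1}\tilde E^*$ is within $O(\Lambda^{-a})$ of $(1-\cL)^{-1}$, and the same is true of the adjoints. The operator $(1-\cL)^{-1}$ is compact, and self-adjoint for an equivalent inner product. So its nonzero eigenvalues and their Riesz projections move by $O(\Lambda^{-a})$ under this perturbation. Since its eigenfunctions are Lipschitz, the statements on $I-W$ and $I-W^\top$ follow.

If $X$ is closed and densely defined, and $R=(1-X)^{-1}$ is bounded, then
\[
(1+X^*X)^{-1}=R\big[R^*R+(1-R)^*(1-R)\big]^{-1}R^*.
\]
The bracket is at least $1/2$, so the right side is locally Lipschitz in $R$. Therefore $\tilde E(I+L^\top L)^{-1}\tilde E^*$ is within $O(\Lambda^{-a})$ of $(1+\cL^*\cL)^{-1}$, which gives the remaining statements.
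\end{proof}

\section{A comparison of LLE and DM}\label{sec:DM}

The limit of DM with normalization exponent $\alpha'$ is $\Delta+2(1-\alpha')\nabla\log P\cdot\nabla$ with the Neumann condition \cite{CL}. Apart from the factor $P^{-2/d}$, which comes from the KNN scheme, \eqref{eq:L} is a multiple of this operator with $\alpha'=1/(1+d\eta)$. The regularizer of LLE thus plays the role of the density normalization of DM. Belkin and Niyogi \cite[Section 5]{BN} argued heuristically that LLE computes eigenfunctions of the squared Laplacian. The next statement makes this precise.

\begin{corollary}
Let $\eta\in(0,\infty]$ and let $K$ be as in Theorem \ref{thm:res}.
\begin{enumerate}
\item If $P$ is constant, the coordinates of the LLE embedding converge to the Neumann eigenfunctions of $\Delta$, in the order of their eigenvalues.
\item If $M$ is isometric to a domain in $\R^d$, then, for any $P$, no coordinate of the embedding converges to a nonconstant affine function on that domain.
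\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $\cL^*\cL$ is a multiple of the squared Neumann Laplacian. In case (2), every limit satisfies the Neumann condition. A nonconstant affine function violates it at a boundary point where it is maximal.
\end{proof}

This is compatible with \cite{WW}, where no Neumann term appears. Near the boundary, the coefficient of the normal derivative in $L$ has order $\eta/\epsilon$ for small $\eta$. The regularizer of \cite{WW} corresponds to $\eta$ of order $\epsilon$, for which this coefficient stays bounded.

\section{The directed nearest neighbor graph}\label{sec:knn}

When $\eta=\infty$, the matrix $W$ depends only on the unweighted directed KNN graph. Theorem \ref{thm:main} then gives the spectral convergence of its random walk Laplacian, and also the following.

\begin{corollary}
Let $\eta=\infty$. On the event of Theorem \ref{thm:res}, the walk has a unique stationary distribution $\varpi$, and
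\[
\Big\|\Big(n\varpi_i-\frac{P(x_i)^{1+2/d}}{\int_MP^{2+2/d}dV}\Big)_i\Big\|_n=O(\Lambda^{-a}).
\]
\end{corollary}

\begin{proof}
The kernel of $\cL^*$ is spanned by $P^{1+2/d}$. Apply Theorem \ref{thm:main} with $k=1,2$, and normalize by $\sum_i\varpi_i=1$.
\end{proof}

Hence the estimator $(n\varpi_i)^{d/(d+2)}$ of \cite{HSJ} recovers $P(x_i)$ in mean square, up to a constant factor, at polylogarithmic degree. The factor cannot be determined, because a dilation of the data does not change the graph.

\section{Discussion and Conclusion}\label{sec:disc}

We have identified the limit of the standard LLE algorithm for almost the whole range of $K$ in which the neighbor graph is connected and local. Several questions remain.

First, our exponent $\beta$ is large and the stated error is only logarithmic. We do not know whether $K/\log n\to\infty$ suffices.

Second, the constants depend on $\eta$. The Neumann condition should become visible only when $\epsilon\ll\eta$, which for $\eta=10^{-3}$ requires a very large sample.

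Third, the proof uses $d\ge2$ through the square integrability of $\br x^{1-d}$ up to a logarithm. In one dimension a random drift traps the walk \cite{Si}, and we do not expect the theorem to hold for polylogarithmic $K$.

\appendix

\section{Analysis of the perturbation series}\label{app:series}

We prove Proposition \ref{prop:series}. For $x,y\in B_{20\ell}$ and $\mu,\mu'\in\{d-1,d\}$, we have
\begin{equation}\label{eq:conv}
\int_{B_{20\ell}}\br{x-z}^{-d}dz\le CN,\qquad\int_{B_{20\ell}}\br{x-z}^{-\mu}\br{z-y}^{-\mu'}dz\le CN\br{x-y}^{d-\mu-\mu'}.
\end{equation}
We also use the theorem of Nash-Williams and Tutte \cite{NW,Tu}: a finite multigraph contains two edge-disjoint spanning trees if, for every $s$, every partition of its vertices into $s$ parts has at least $2(s-1)$ edges joining different parts.

\subsection{Two classes of kernels}
For a kernel $X$, put $X^o(x,y)=-X(2o-x,2o-y)$. We say that $X$ has {\em order} $\mu$ and {\em size} $S$ if $|X(x,y)|\le S\br{x-y}^{-\mu}$ for $x,y\in B_{20\ell}$, and
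\[
|(X-X^o)(x,y)|\le S\br{x-y}^{-\mu}\,\frac{\br{x-o}+\br{y-o}}{\ell}\qquad(x,y\in B_{10\ell},\ o\in B_{2\ell}).
\]
A {\em self-energy} is a row-valued kernel of order $d+1$ supported in $B_{2\ell}\times B_{2\ell}$. A {\em propagator} is a column-valued kernel $J$ of order $d-1$ such that $\nabla_xJ$ and $\nabla_x(J-J^o)$ obey the same two bounds with $\mu=d$. For example, $H(x-y)$ is a propagator, and $H^o=H$.

\begin{lemma}\label{lem:insert}
Let $\Sigma$ be a self-energy and $J$ a propagator, both of size $1$. Then $H\Sigma J$ is a propagator of size $N^C$. If $F$ is a vector field with $|F|+\ell|\nabla F|\le1$ on $B_{20\ell}$, then $H\Sigma F$ obeys the same bound with $N^C$ in place of $1$.
\end{lemma}

\begin{proof}
Taking $o=x$ gives $2\int\Sigma(x,z)dz=\int(\Sigma-\Sigma^x)(x,z)dz=O(N/\ell)$. Write
\[
\Sigma J(x,y)=\Big(\int\Sigma(x,z)dz\Big)J(x,y)+\int\Sigma(x,z)\big(J(z,y)-J(x,y)\big)dz,
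\]
and put $R=\br{x-y}\le C\ell$. The first term is $O(NR^{1-d}/\ell)$. In the second, use the gradient bound where $|z-x|\le R/2$, and bound the two values of $J$ separately elsewhere. This gives $|\Sigma J|\le CNR^{-d}$.

Decompose $\Sigma^oJ^o$ in the same way. Its first term is also $O(NR^{1-d}/\ell)$. In the difference of the second terms, the integrand gains a factor $C(\br{y-o}+R+|z-x|)/\ell$. Hence
\[
|\Sigma J-\Sigma^oJ^o|(x,y)\le CNR^{-d}(\br{y-o}+R)/\ell .
\]
Since $(H\Sigma J)^o=H\Sigma^oJ^o$, the first claim follows by convolving with $H$ and $\nabla H$ and using \eqref{eq:conv}. The same decomposition gives $|\Sigma F|\le CN/\ell$, and the second claim follows from \eqref{eq:H}.
\end{proof}

\subsection{Expansion in cumulants}
The $N$-th power of a component of $HV_1\cdots HV_me(x)$ is an integral over $N$ chains with $m$ positions each. A position $k$ carries one of the random kernels, evaluated at variables $(x_k,y_k)$. The expectation is a sum, over the partitions of the $mN$ positions into blocks, of integrals of products of joint cumulants. There are at most $N^{2mN}$ partitions, so we may fix one.

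Consider a block of $j\le N^2$ positions. By (V1) and the formula for cumulants in terms of moments, its cumulant is at most $N^{Cj}$. By (V2), the cumulant vanishes unless all variables of the block lie within $N^C$ of each other. By (V3), replacing each $V_k$ by $V_k^o$ changes the cumulant by at most $N^{Cj}\max_k\br{x_k-o}/\ell$.

Call an interval of positions in one chain {\em closed} if it is a union of blocks. Call it {\em irreducible} if, in addition, no proper initial segment is closed. Every closed interval is a concatenation of irreducible ones. For an irreducible $I$, let $\Sigma_I(x,y)$ be the integral of its cumulants and of the factors $H$ between its positions, with the first variable $x$ and the last variable $y$ held fixed.

\begin{lemma}\label{lem:self}
$\Sigma_I$ is a self-energy of size $N^{C|I|}$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. A proper closed subinterval contains neither endpoint of $I$. The union of two overlapping or adjacent closed intervals is closed. So the maximal proper closed subintervals are disjoint and not adjacent. Remove them. By induction and Lemma \ref{lem:insert}, this replaces some factors $H$ by other propagators, which we normalize to have size $1$.

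There remain $j\ge1$ positions, and no proper subinterval of them is closed. Form the multigraph whose vertices are the remaining blocks and whose edges join consecutive positions. The positions of a proper nonempty set of vertices form at least two runs. Each run is preceded by an edge from outside the set, unless it starts at the first position. Thus a partition into $s\ge2$ parts has at least $2s-1$ crossing edges. Consequently, after deleting any one edge, the graph still contains two edge-disjoint spanning trees.

Let $\mathsf D$ be one plus the diameter of the set of all variables. Let $\mathsf I$ be the product of the above bounds on the cumulants, with their support conditions, and on the propagators. We claim that, with the variables ranging over $B_{10\ell}$,
\begin{equation}\label{eq:skel}
\int\mathsf D\,\mathsf I\le N^{Cj}\br{x-y}^{-d}.
\end{equation}
At a cost of $N^{Cj}$ we may collapse each block to a point. If there is only one block, \eqref{eq:skel} is clear. Otherwise $\mathsf D\le N^C\sum_\mathsf f\br{\mathsf f}$, where $\br{\mathsf f}$ is one plus the length of the edge $\mathsf f$. In the term of $\mathsf f$, use $\br{\mathsf f}\br{\mathsf f}^{1-d}\le1$ and delete this edge. Keep two edge-disjoint spanning trees, bound the other edges by $1$, and separate the two trees by the Cauchy--Schwarz inequality. Each edge now carries $\br\cdot^{2-2d}\le\br\cdot^{-d}$. By \eqref{eq:conv}, the integral over each tree is at most $N^{Cj}\br{x-y}^{-d}$. This proves \eqref{eq:skel}.

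Since $\mathsf D\ge\br{x-y}$, we get $|\Sigma_I|\le N^{Cj}\br{x-y}^{-d-1}$. The kernel $\Sigma_I^o$ is the same integral with all $2j-1$ kernels reflected, because $(-1)^{2j-1}=-1$. Replace the cumulants and propagators by their reflections one at a time. Each difference gains a factor $C(\br{x-o}+\mathsf D)/\ell$, so \eqref{eq:skel} gives the required bound on $\Sigma_I-\Sigma_I^o$.

This step, together with the later insertion of $\Sigma_I$, costs $N^{Cj}$. Each position remains in exactly one step of the induction, so the total size is $N^{C|I|}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:series}}
Remove the maximal closed intervals from all $N$ chains. By Lemmas \ref{lem:insert} and \ref{lem:self}, an interval at the end of a chain replaces $e$ by a bounded vector field, and any other interval replaces $H$ by a propagator. The cost is $N^C$ per position.

Form the multigraph on the remaining blocks and a root at $x$, where the root precedes the first remaining position of each chain. The positions of any nonempty set of blocks form at least two runs, and each run is preceded by an edge from outside the set. Thus a partition into $s$ parts has at least $2(s-1)$ crossing edges, and there are two edge-disjoint spanning trees. As above, the Cauchy--Schwarz inequality and \eqref{eq:conv} bound the integral by $N^{CmN}$. \qed

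\section{Construction of the corrector}\label{app:corr}

We prove Theorem \ref{thm:corr}. Let $\delta=\Lambda^{-a-C_*}$ with $C_*=C_*(d)$ large, and let $\theta=\delta^2$. Choose $\beta$ so that $\epsilon\le\theta$ and $K\theta^{d+2}\ge\Lambda^2$.

\subsection{Local coordinates}
Fix $x_0\in M$. Choose a chart centered at $x_0$ in which the metric is Euclidean at $x_0$ and $P\,dV$ is $P(x_0)$ times Lebesgue measure. Such a chart is obtained from normal coordinates by replacing one coordinate by an integral of the density. Rescale both the chart and $\R^p$ by $r_0=\epsilon P(x_0)^{-1/d}$, and put $\ell=4\delta/r_0$. Thus $\epsilon\asymp\delta/\ell$.

In the chart, the points, still denoted $x_i$, form a Poisson process of constant intensity $K/|B^d|$. We extend it to $\R^d$. Its law is exactly invariant under point reflections. The rescaled embedding $\iota$ satisfies $|D^2\iota|\le C\epsilon$ on $B_{100\ell}$, and $D\iota(0)$ is an isometry.

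Call a point {\em good} if every cube of the grid $\theta\mathbb Z^d$ within distance $20$ of it contains its expected number of points, up to a relative error $\theta$. By Chernoff's bound, a given point is bad with probability at most $n^{-10}$, also after it is added to the process.

At a good point $x_i$, sums over neighbors are Riemann sums of mesh $\theta$, and $\iota$ is affine up to $O(\epsilon)$. Let $I_{x_i}$ be the projection onto the tangent space, and let $r_i=\epsilon P(x_i)^{-1/d}/r_0$. Then
\begin{equation}\label{eq:good}
m_1=O(\theta),\qquad m_2=\frac{r_i^2}{d+2}I_{x_i}+O(\theta),\qquad KW_{ij}=1+O(\theta)\quad(j\in\mathcal N_i).
\end{equation}
Moreover, $\mathcal N_i$ consists of the other points of the unit ball about $x_i$, up to points in a shell of width $C\delta$.

We want to solve $(I-W)\chi=\sd$, where $\sd=r_0^{-1}\epsilon^2(Lx-\cL x)$ and $x$ is the original inclusion. At good points $\sd_i=O(\theta)$. We treat one component of $\sd$ at a time.

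\subsection{Reduction to a series}
Let $\sA$ denote the normalized indicator of the unit ball, and also convolution with it. We have
\begin{equation}\label{eq:symb}
\frac1{1-\hat\sA(\xi)}=\frac{2(d+2)}{|\xi|^2}+\mathsf m(\xi),
\end{equation}
where $\mathsf m$ is smooth, and bounded together with its derivatives. Write $(I-\sA)^{-1}\sA=\sA+\dots+\sA^k+(I-\sA)^{-1}\sA^{k+1}$ with $k$ large. By \eqref{eq:symb}, its kernel is the Newton potential of a bounded function of compact support, plus a bounded, rapidly decaying function. Convolve this kernel with $\sA^2$, whose derivatives up to order two are finite measures. We obtain an even function $\mathsf G$ such that $(I-\sA)\mathsf G=\sA^3$ and $H=\nabla\mathsf G$ satisfies \eqref{eq:H}.

For a finitely supported vector $z$, define
\[
\sS z=\frac{|B^d|}K\sum_jz_j\sA(\cdot-x_j),\qquad u=\sum_{k=0}^4\sA^k\sS z+\sA^2\mathsf G*\sS z,\qquad\chi_i=z_i+u(x_i).
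\]
Then $(I-\sA)u=\sS z$. Put $\varrho_i(y)=\sum_jW_{ij}\sA(x_j-y)-\sA^2(x_i-y)$, which has integral zero, and
\begin{align*}
Q_{ij}&=W_{ij}-\frac{1_{|x_i-x_j|\le1}}K+\frac{|B^d|}K\sum_{k=0}^4(\sA^k\varrho_i)(x_j),\\
\gamma_i(y')&=\int\varrho_i(y)(y-x_i)^\top\int_0^1\sA\big(x_i+s(y-x_i)-y'\big)\,ds\,dy .
\end{align*}
For a smooth function $w$ we have $\int\varrho_i\,\sA w=\int\gamma_i\nabla w$, by the fundamental theorem of calculus. Writing $(\gamma F)_i=\int\gamma_iF$, we get the identity
\begin{equation}\label{eq:ident}
(I-W)\chi=z-Qz-\gamma H\sS z .
\end{equation}

Let $\varphi$ be a cutoff equal to $1$ on $B_\ell$, supported in $B_{2\ell}$, and with Lipschitz constant $C/\ell$. Put $\varphi_i=\varphi(x_i)$ if $x_i$ is good, and $\varphi_i=0$ otherwise. At good points, \eqref{eq:good} and the description of $\mathcal N_i$ give $|\varrho_i|+|\gamma_i|\le C\delta$. They also show that $\varphi Q$ has range at most $8$, and that its absolute row and column sums are at most $C\delta$. With $m_0=\lceil\Lambda\rceil$, we take
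\begin{equation}\label{eq:z}
\sN=\sum_{k=0}^{m_0}(\varphi Q)^k\varphi,\quad V=\sS\sN\gamma,\quad F=\sum_{m=0}^{m_0}(HV)^mH\sS\sN\sd,\quad z=\sN(\sd+\gamma F).
\end{equation}

\subsection{Approximate symmetry}
Reflect the process in a point $o\in B_{6\ell}$, keeping the labels. Quantities computed from the reflected process are marked with a prime. For $|x_i-x_j|\le 3$,
\[
\iota(x_j')-\iota(x_i')=-\big(\iota(x_j)-\iota(x_i)\big)+O(\epsilon_i),\qquad\epsilon_i=\epsilon\br{x_i-o}.
\]
Suppose $x_i$ and $x_i'$ are both good. Then $\mathcal N_i$ and $\mathcal N_i'$ can differ only in points whose distance from $x_i$ is within $C\epsilon_i$ of that of the $K$-th neighbor. They coincide if this neighbor is the only such point. Given its distance, the closer points are i.i.d.\ and the farther points form a Poisson process. So the expected number of other such points is $O(K\epsilon_i)$.

Define $\Delta_i=\epsilon_i+|\mathcal N_i\triangle\mathcal N_i'|/K$ if both points are good, and $\Delta_i=1$ otherwise. We have shown that
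\begin{equation}\label{eq:Delta}
\EE[\Delta_i\mid x_i]\le C\epsilon_i ,
\end{equation}
where conditioning means adding the point $x_i$ to the process. If both points are good, then $m_1+m_1'$ and $m_2-m_2'$ are $O(\Delta_i)$. By \eqref{eq:W}, so are $\sum_j|W_{ij}-W'_{ij}|$ and $\sd_i+\sd_i'$.

\begin{lemma}\label{lem:mean}
$\EE[\varphi_i\sd_i\mid x_i]=O(\theta\epsilon)$.
\end{lemma}

\begin{proof}
By \eqref{eq:drift} and \eqref{eq:good}, $\sM=\sM_0+O(\theta)$ at a good point, where $\sM_0=\alpha I_{x_i}+(I-I_{x_i})$. Let $Y=(\sM-\sM_0)m_1$, and reflect in $o=x_i$. Since $\sM$ is even in $m_1$,
\[
Y+Y'=(\sM-\sM')m_1+(\sM'-\sM_0)(m_1+m_1')=O(\theta\Delta_i).
\]
As $\varphi_iY$ and $\varphi_i'Y'$ have the same law, $Y$ contributes $O(\theta\epsilon)$.

It remains to find the mean of $m_1$, which we do in the original units. Given the distance $r$ to the $(K+1)$-th neighbor, the $K$ neighbors are i.i.d.\ from $P$ restricted to the ball of radius $r$. By Taylor expansion in normal coordinates, their mean displacement is
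\[
\frac{r^2}{2(d+2)}(\Delta x+2\nabla\log P)+O(r^3).
\]
Outside an event of probability $n^{-10}$, we have $r=\epsilon P(x_i)^{-1/d}(1+O(\theta))$. The vector $\Delta x$ is normal to $M$, so $\sM_0\EE m_1=\epsilon^2\cL x+O(\theta\epsilon^2)$. This proves the lemma.
\end{proof}

\subsection{The local corrector}
Let $N$ be the smallest even integer above $\Lambda^2$. We apply Proposition \ref{prop:series} with $3\ell$ in place of $\ell$. A scalar field $w$ is regarded as the kernel $w(x)\sA(x-y)e^\top$ applied to $e$.

For $k\le m_0$, consider $\sS(\varphi Q)^k\varphi\gamma$ and $\sS(\varphi Q)^k\varphi\sd$. They are bounded by $(C\delta)^{k+1}$, and their values at $x$ depend only on the points within $C\Lambda$ of $x$. This gives (V1) and (V2).

For (V3), exchange the $k+1$ factors for their reflections one at a time. The change of the $i$-th row is $O(\Delta_i)$; here the cutoff contributes $C\delta|x_i-o|/\ell\le C\epsilon_i$. By the bound on column sums, the entries of $\sS(\varphi Q)^j$ are at most $(C\delta)^j/K$. The factors on the right are estimated by their row sums. So the quantity in (V3) is at most
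\[
(k+1)(C\delta)^k\,\frac CK\,\EE\sum_{|x_i-x|\le C\Lambda}\Delta_i\le(C\delta)^{k+1}\Lambda^C\,\frac{\br{x-o}}\ell,
\]
by Mecke's formula and \eqref{eq:Delta}. Summing over $k$, we see that $V$ and $\sS\sN\sd$ satisfy (V1)--(V3) after division by $\delta\Lambda^C$, and that $\sS(\sN-\varphi)\sd$ does so after division by $\delta^2\Lambda^C$.

Hence, at each point of $B_{3\ell}$, the $m$-th term of $F$ has $N$-th moment norm at most $(\delta\Lambda^C)^{m+1}$, and $F-H\sS\varphi\sd$ has norm at most $\theta\Lambda^C$. The field $\sS\varphi\sd$ is $O(\theta)$ and has a bounded range of dependence. Its mean is $O(\theta\epsilon)$ by Lemma \ref{lem:mean}. Split space into a bounded number of families of well separated cubes. Hoeffding's inequality and \eqref{eq:conv} then bound the norm of $H\sS\varphi\sd$ by $C\theta N+C\theta\epsilon\ell$.

By Markov's inequality, with probability at least $1-n^{-5}$, all points in $B_{3\ell}$ are good and
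\[
\|F\|_{L^N(B_{3\ell})}\le\theta\Lambda^C,\qquad\|(HV)^{m_0+1}H\sS\sN\sd\|_{L^N(B_{3\ell})}\le n^{-3}.
\]
By \eqref{eq:z}, the second function equals $H\sS z-F$. It follows that $z$ and $\nabla(\sA^2\mathsf G*\sS z)=\sA^2H\sS z$ are $O(\theta\Lambda^C)$ on $B_{2\ell}$. Thus $|\chi_i-\chi_j|\le\theta\Lambda^C\br{x_i-x_j}$ there. By \eqref{eq:ident} and \eqref{eq:z}, $(I-W)\chi=\sd+O(n^{-3})$ on $B_\ell$.

Subtract a constant from $\chi$ and return to the original units. We obtain $\chi^{x_0}$ such that, within distance $3\delta$ of $x_0$,
\begin{equation}\label{eq:local}
|\chi^{x_0}|\le\theta\delta\Lambda^C,\quad|\chi^{x_0}_i-\chi^{x_0}_j|\le\theta\Lambda^C(\epsilon+|x_i-x_j|),\quad L(x+\chi^{x_0})=\cL x+O(n^{-2}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:corr}}
Let $x_0$ range over a maximal $\delta/2$-separated set. With probability at least $1-n^{-3}$, \eqref{eq:local} holds for all of these points. An ordinary partition of unity would bring back the random drift, so we evaluate the cutoffs at the displaced points.

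Let $\psi\geq0$ be a smooth function on $\R^p$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. Put $\psi^{x_0}_i=\psi((x_i+\chi_i^{x_0}-x_0)/\delta)$ if $|x_i-x_0|\le3\delta$, and $\psi_i^{x_0}=0$ otherwise. By \eqref{eq:local} and Taylor's formula,
\[
|\psi^{x_0}_i-\psi^{x_0}_j|\le C(\epsilon+|x_i-x_j|)/\delta,\qquad|L\psi^{x_0}|\le C\delta^{-2}.
\]
Their sum lies between $1$ and $C$. By Taylor's formula again, the normalized vectors $\bar\psi^{x_0}=\psi^{x_0}/\sum_{x_0'}\psi^{x_0'}$ obey the same bounds. Let $\chi=\sum_{x_0}\bar\psi^{x_0}\chi^{x_0}$. The first two estimates of the theorem are immediate. The product rule gives
\[
L\chi=\sum_{x_0}\bar\psi^{x_0}L\chi^{x_0}+O(\theta\Lambda^C/\delta)=\cL x-Lx+O(\delta\Lambda^C),
\]
which is the third. \qed

\section{Analysis of the kernel on the half-space}\label{app:half}

\subsection{Moments of a spherical cap}
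Let $\rho_r(z)=|B^{d-1}|(r^2-z^2)_+^{(d-1)/2}$ and $\rho=\rho_1$. For $t<r_\infty$, write $r=r(t)\in(0.7,1]$ and
\[
b^2=r^2-t^2,\qquad\tau=\frac{b^2}{d+3},\qquad s^*=t+\frac{\sigma_2}{\sigma_1},\qquad\mathcal Q=\sigma_1(ts^*+\tau),\qquad s_0=s^*(0).
\]
Note that $\sigma_1=\rho_r(t)b^2/(d+1)$. A coordinate of a uniform point in $B^d$ has the law of a coordinate on the sphere $S^{d+1}$. Hence $s_0=\sqrt{\pi/2}\,\EE|\mathsf g|/(d+2)$, with $\mathsf g$ a standard Gaussian vector in $\R^{d+2}$. The classical bounds $(d+2)/\sqrt{d+3}\le\EE|\mathsf g|\le\sqrt{d+2}$ give
\begin{equation}\label{eq:s0}
\frac\pi{2(d+3)}\le s_0^2\le\frac\pi{2(d+2)} .
\end{equation}

Let bars denote the same quantities for the cap of radius $1$ at height $t'=t/r$. Differentiation gives $\bar{\mathcal Q}'=\bar\sigma_1\bar s^*$ and $\bar{\mathcal Q}''=\bar\sigma_1$, and $\bar\sigma_1$ is positive and decreasing. Therefore
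\begin{equation}\label{eq:Q}
\bar{\mathcal Q}(t')\ge\mathcal Q(0)\big(1+(d+3)s_0t'\big),\qquad\bar{\mathcal Q}'(t')\le(d+3)\mathcal Q(0)(s_0+t').
\end{equation}
The definition of $r$ gives $r^{-d}\le1+\rho(0)t'/\sigma_0=1+\frac{d+1}{d+2}t'/s_0$. We deduce
\begin{equation}\label{eq:basic}
s^*\ge t+rs_0,\qquad(1-r)s_0\le\tfrac38t,\qquad s^*\tau\le s_0(ts^*+\tau).
\end{equation}
The first holds because $\bar\sigma_2/\bar\sigma_1$ increases. The second follows from the bound on $r^{-d}$ and Bernoulli's inequality. The third follows from \eqref{eq:Q} and $(d+3)s_0^2\ge1$.

Put $q=\mathcal Q(t)/\mathcal Q(0)$, $q_1=\varsigma(t)/\varsigma(0)$ and
\[
\omega(s)=\min(s,s_0-s)_+,\qquad\bar m=\int\rho\,\omega,\qquad N_0=\int\rho(s)(s-s_0)_+ds .
\]

\begin{lemma}\label{lem:cap}
For $t<r_\infty$, the following hold.
\begin{enumerate}
\item $\rho_r(s-t)(s^*-s)\ge q\rho(s)\omega(s)$ for $0\le s\le s_0$.
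\item $r^3\le q_1\le r^2\le q$.
\item $2N_0<\bar m\le\rho(0)s_0^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\kappa=(d-1)/2$. The claim reads
\[
\Gamma\,\frac{s^*-s}{(d+3)ts^*+b^2}\ge\omega,\qquad\Gamma=\frac{(r^2-(s-t)^2)^\kappa}{(r^2-t^2)^{\kappa+1}(1-s^2)^\kappa}.
\]
We have $b^2\ge(\kappa+1)s(s-2t)$. This is trivial if $s\le2t$. Otherwise, \eqref{eq:s0} and \eqref{eq:basic} show that $1-2t/s_0$ lies between the two sides. The inequality implies that $|s-t|<r$, and that $\Gamma$ decreases when $r$ is raised to $1$ with $s,t$ fixed. Now use
\[
1-(s-t)^2=(1-s^2)(1-t^2)+1-(1-st)^2,\qquad(1-s^2)(1-t^2)\le(1-st)^2.
\]
These give $\Gamma\ge(1-t^2)^{-1}(1-st)^{1-d}\ge1+t^2+(d-1)\omega t$.

The fraction multiplying $\Gamma$ increases with $s^*$. So we may replace $s^*$ by $t+s_0-e$, where $e=(1-r)s_0\in[0,3t/8]$. Since $s_0-s\ge\omega$ and $1-r^2\ge1.7e/s_0$, it suffices that
\[
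(1+t^2+(d-1)\omega t)(\omega+t-e)\ge\omega\big[(d+3)t(t+s_0-e)+1-t^2-1.7e/s_0\big].
\]
With $v=\omega/s_0\in[0,\frac12]$, the difference of the two sides is
\[
t\big[1+t^2-2\omega t+(d-1)\omega^2-(d+3)s_0\omega\big]-e\big[1+t^2-4\omega t-1.7v\big].
\]
This is linear in $e$, so we check $e=0$ and $e=3t/8$. In each case, divide by $t$, minimize over $t$, and use \eqref{eq:s0} and $d\ge2$. The results are
\begin{align*}
1-s_0^2[(d+3)v-(d-2)v^2]&\ge1-\tfrac{5\pi}8v>0,\\
0.625+0.6375v-s_0^2[(d+3)v-(d-1.1)v^2]&\ge0.625-1.33v+0.35v^2>0 .
\end{align*}

(2) The divergence theorem gives $(d+2)\varsigma=dr^2\sigma_0-2t\sigma_1$, and $\sigma_0$ is constant. So $q_1\le r^2$. Also
\[
(d+1)t\sigma_1\le r^2\int_0^t\rho_r=r^2\sigma_0(1-r^d)\le dr^2\sigma_0(1-r),
\]
so $q_1\ge r^3$. Since $r^{-d}\in[1,2]$, convexity gives $r^{-d-1}\le1+(2^{1+1/d}-1)(r^{-d}-1)$. Moreover $(2^{1+1/d}-1)\frac{d+1}{d+2}<\frac\pi2$ for $d\geq 2$. By \eqref{eq:s0} and \eqref{eq:Q}, $q\ge r^{d+3}(1+\frac\pi2t'/s_0)\ge r^2$.

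(3) The upper bound is clear. The definition of $s_0$ says that $\int_0^1\rho(s)s(s_0-s)ds=0$. Hence, integrating by parts,
\[
\bar m-2N_0=s_0^2\int_0^1\Psi(s/s_0)(-\rho'(s))\,ds,
\]
where $\Psi(0)=0$ and $\Psi'(v)=\min(v,1-v)_+-2(v-1)_+-\frac43v(1-v)$. Direct integration shows that $\Psi\ge-1/288$ on $[0,\frac12]$, that $\Psi\ge1/72$ on $[\frac12,1]$, and that $\Psi\ge\Psi(\frac32)=0$ on $[1,\infty)$. Let $\vartheta_0=\rho(s_0/2)/\rho(0)$. Then $\vartheta_0\ge1-ds_0^2/4>1/4$, and log-concavity gives $\rho(s_0)\le\vartheta_0^2\rho(0)$. So the integral is at least $\rho(0)(1-\vartheta_0)(\vartheta_0/72-1/288)>0$.
\end{proof}

\subsection{A contraction at each frequency}
Let $j_k(v)$ be the average of $\cos(vy_1)$ over $B^k$. Then
\[
1-\frac{v^2}{2(k+2)}\le j_k(v)\le1,\qquad j_k'(v)=-\frac{v\,j_{k+2}(v)}{k+2}.
\]
On functions $e^{i\xi y_1}u(t)$, the operator $\mathcal W$ acts by an operator $\mathcal W_\xi$ on the half-line. For $\eta<\infty$ and $t<r_\infty$, its kernel is
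\[
k_\xi(t,s)=Z^{-1}\rho_r(s-t)\Big(s^*+\frac{\eta\varsigma}{\sigma_1}-s\Big)\,j_{d-1}\Big(\xi\sqrt{r^2-(s-t)^2}\Big),
\]
where $Z=Z(t)>0$ normalizes $k_0(t,\cdot)$. For $0<\xi\le\xi_1:=1/s_0$, define
\[
\hat k_\xi=e^{\xi(t-s)}k_\xi,\qquad F_\xi(t)=1-\int_0^\infty\hat k_\xi(t,s)ds,\qquad m_\xi(s)=\Big(1-\frac{\xi^2}{2(d+1)}\Big)e^{-\xi s}\rho(s)\omega(s).
\]
By \eqref{eq:s0}, $j_{d-1}>0.46$ on $[0,\xi_1]$. For $t\ge r_\infty$ we have $\hat k_\xi\ge0$, and $F_\xi=0$ by the mean value property of $e^{\xi(iy_1-t)}$.

\begin{lemma}\label{lem:contr}
For $0<\xi\le\xi_1$ there is a number $\mathcal F_\xi\ge c\xi$ such that $R_\xi(t,s)=\hat k_\xi(t,s)-F_\xi(t)m_\xi(s)/\mathcal F_\xi$ satisfies
\[
\int_0^\infty|R_\xi(t,s)|\,ds\le1-c\,1_{[0,0.7]}(t).
\]
The kernel $\hat k_{\xi_1}$ itself satisfies the same bound.
\end{lemma}

\begin{proof}
We may assume $t<r_\infty$. Suppose first that $\eta<\infty$. Put $w=-z_d+iz_1$ and $\phi=(r^2-|z|^2)/2$, and let $D_t'$ be the flat face of $D_t$. For an entire function $g=g(w)$ and $k\ge1$, the divergence theorem gives
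\[
-\int_{D_t}\phi^{k-1}wg=\frac1k\int_{D_t'}\phi^kg,\qquad\int_{D_t}z_dg=\int_{D_t'}\phi g-\int_{D_t}\phi g'.
\]
For the first identity, use the field $\phi^k\nabla\!\int^wg$; for the second, use $\phi ge_d$. Define
\[
X(\xi)=\frac1{\sigma_1}\int_{D_t'}\phi e^{\xi w}=e^{\xi t}j_{d+1}(\xi b),\qquad Y(\xi)=\frac1{2\sigma_1}\int_{D_t'}\phi^2e^{\xi w}=\tau e^{\xi t}j_{d+3}(\xi b).
\]
Then $X'=tX-\xi Y$, and the two identities give
\[
-\int_{D_t}we^{\xi w}=\sigma_1X,\qquad\int_{D_t}z_dw^2e^{\xi w}=\sigma_1(X''+2Y+\xi Y')=\sigma_1(tX'+Y).
\]
Now $ZF_\xi=\int_{D_t}\big((\sigma_2+\eta\varsigma)/\sigma_1-z_d\big)(1-e^{\xi w})$. Taylor's formula in $\xi$ yields
\[
ZF_\xi=\sigma_1\int_0^\xi(\xi-\zeta)(s^*X'+Y)(\zeta)\,d\zeta+\eta\varsigma\int_0^\xi X=:\frac{\xi^2}2\mathcal Q\,\Theta+\eta\xi\varsigma\,\Theta_1 .
\]

Let $v=\xi s_0\le1$, so that $\tau\xi^2\le2v^2/\pi$. Since $0\le Y\le\tau e^{\zeta t}$ and $X'\le te^{\zeta t}$, we have $\Theta,\Theta_1\le e^{\xi t}$. For the lower bounds, use $\int_0^\xi(\xi-\zeta)X'=\int_0^\xi(X-1)$, together with $X\ge(1+\zeta t)(1-\tau\zeta^2/2)$ and $Y\ge\tau(1-\tau\zeta^2/2)$. By \eqref{eq:basic},
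\[
\Theta\ge1-\frac{\tau\xi^2}4-\frac{s^*\tau\xi}{3(ts^*+\tau)}\ge1-\frac v2,\qquad\Theta_1\ge1-\frac{\tau\xi^2}6\ge1-\frac v9 .
\]
Take $\mathcal F_\xi=\xi^2\mathcal Q(0)/2+\eta\xi\varsigma(0)$. Then $ZF_\xi/\mathcal F_\xi$ is a convex combination of $q\Theta$ and $q_1\Theta_1$. Lemma \ref{lem:cap}(2), with $re^{1-r}\le1$ and $1-r<0.3$, gives
\begin{equation}\label{eq:F}
r^3e^{(1-r)v}(1-v/2)\le ZF_\xi/\mathcal F_\xi\le qe^{\xi t}.
\end{equation}

By the upper bound and Lemma \ref{lem:cap}(1), $R_\xi\ge0$ for $s\le s_0$. So $R_\xi$ and $\hat k_\xi$ have the same negative part. It lies in $s-t\ge rs_0$, and its mass is at most $Z^{-1}r^3e^{-rv}N_0$. Hence
\begin{equation}\label{eq:gap}
Z\Big(1-\int|R_\xi|\Big)\ge r^3e^{-rv}\Big[\Big(1-\frac v2\Big)e^v\Big(\mathcal F_\xi+\int m_\xi\Big)-2N_0\Big].
\end{equation}
Let $\lambda=\xi^2\mathcal Q(0)/(2\bar m)$, where $\mathcal Q(0)=\rho(0)/((d+1)(d+3))$. Lemma \ref{lem:cap}(3) and \eqref{eq:s0} give $\lambda\ge0.8v^2$ and $\lambda\ge\xi^2/(d+1)$. The mean of the density $\rho\omega/\bar m$ is at most $s_0/2$. By Jensen's inequality,
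\[
\mathcal F_\xi+\int m_\xi\ge\bar m\big[\lambda+(1-\lambda/2)e^{-v/2}\big]\ge\bar me^{-v/2}(1+0.4v^2).
\]
Since $(1-v/2)e^{v/2}(1+0.4v^2)\ge(1-v^2/4)(1+0.4v^2)\ge1$, the bracket in \eqref{eq:gap} is at least $\bar m-2N_0>0$. As $Z$ is bounded on $[0,0.7]$, the first claim follows. For $\hat k_{\xi_1}$, \eqref{eq:gap} holds with $v=1$ and without $\int m_\xi$. The bracket is then at least $0.4e\,\bar m-2N_0>0$.

Now let $\eta=\infty$. Then $\hat k_\xi\ge0$ and $F_\xi=\sigma_1\sigma_0^{-1}\int_0^\xi X\asymp\xi\sigma_1$. Lemma \ref{lem:cap}(1) gives $\rho_r(s-t)\ge q\rho\omega/s^*\ge c\sigma_1\rho\omega$. Taking $\mathcal F_\xi=C\xi$ with $C$ large, we get $R_\xi\ge0$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\xi>0$ and $|h|\le1_{[0,2]}$. Then $(I-\mathcal W_\xi)u=h$ has a solution $u=u_*e^{-\xi t}+g$, linear in $h$, with $\xi|u_*|\le C$ and $|g|\le Ce^{-ct}$. If $\xi>\xi_1$, then $u_*=0$.
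\end{lemma}

\begin{proof}
Let $\xi\le\xi_1$, and regard $|R_\xi|$ as the kernel of a Markov chain with killing. From $t\ge0.7$, the chain jumps into $[t-0.07,t-0.05]$ with probability at least $c$, since $s_0<0.63$. In $[0,0.7]$, it is killed with probability at least $c$. So the expected number of its visits to $[0,2]$ is bounded. Therefore $G=\sum_kR_\xi^k(e^{\xi t}h)$ satisfies $|G|\le C$. By the definition of $R_\xi$,
\[
u=e^{-\xi t}\Big(G+\mathcal F_\xi^{-1}\int m_\xi G\Big)
\]
solves the equation.

For $t>2$, the function $G$ is harmonic for a random walk with nonpositive mean and steps of length at most $1$. By optional stopping, for $l\geq 2$ its oscillation on $[l,\infty)$ equals its oscillation on $[l,l+1]$. The one-step laws from any two points of $[l,l+1]$ overlap in mass at least $c$, because $2r_\infty>1.4$. So the oscillation decreases by a factor $1-c$ when $l$ increases by one. Thus $G$ converges exponentially to a constant, which proves the claim.

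Let $\xi>\xi_1$. The function $j=j_{d-1}$ solves $j''+dj'/v+j=0$. Hence $j^2+j'^2$ decreases, and $j\le0$ at its first positive critical point. It is also an average of functions $\sin(\zeta v)/(\zeta v)$, so $j\ge-1/\pi$. It follows that $|j(v')|\le j(v)$ whenever $0\le v\le\xi_1$ and $v'\ge v$. Thus $|k_\xi|\le|k_{\xi_1}|$. Applying the first argument to $|\hat k_{\xi_1}|$ shows that $\sum_k\mathcal W_\xi^kh=O(e^{-\xi_1t})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:half}}
Expand in a Fourier series in $y$. By antiperiodicity, every frequency has length $\xi>0$. Fix one, and normalize $\|\br t^{1/2}h\|=1$. Then $\|h\|_{L^1}\le C\sqrt{\log\ell}$.

Extend $h$ by zero, and solve the whole-space equation for the ball average by \eqref{eq:symb}. The solution is $f_1+g_1$, where $f_1=c_d\,\xi^{-1}e^{-\xi|\cdot|}*h$ and $g_1$ is given by a rescaling of the multiplier $\mathsf m$. This multiplier is bounded on $L^2$ and on $L^2(\br t^2)$, so $\|\br t^{1/2}g_1\|\le C$. Counting $\xi$ as a derivative, we have
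\[
|\nabla f_1|\le C\|h\|_{L^1},\qquad|\nabla^2f_1|\le C\big(|h|+\xi e^{-\xi|\cdot|}*|h|\big).
\]
Use $\br t^{1/2}\le\br s^{1/2}+|t-s|^{1/2}$ and Young's inequality. The $L^1$ norm of $\xi e^{-\xi|t|}$ and the $L^2$ norm of $|t|^{1/2}\xi e^{-\xi|t|}$ do not depend on $\xi$. So $f_1$ satisfies the required bound.

The remainder $h_2=h-(I-\mathcal W_\xi)(f_1+g_1)$ is supported in $[0,1]$. Since $\mathcal W$ preserves constants, $\|h_2\|_{L^2}\le C\sqrt{\log\ell}$. The function $\mathcal W_\xi h_2$ is supported in $[0,2]$ and obeys this bound pointwise. Let $u_*e^{-\xi t}+g_2$ be the solution given by Lemma \ref{lem:layer} for this source. Then $f=f_1+u_*e^{-\xi t}$ and $g=g_1+h_2+g_2$ solve the equation and satisfy the estimate, uniformly in $\xi$. Parseval's identity completes the proof. \qed

\section{Proof of the resolvent convergence}\label{app:res}

Let $t$ be the distance to $\partial M$, with $t\equiv1$ if $\partial M=\emptyset$. Put $t_\epsilon=t+\epsilon$ and $\|h\|_Y=\|t_\epsilon^{1/2}h\|_{L^2}$. Norms of a vector $v$ are those of $Ev$. Let $\vartheta=\Lambda^{-(2a+12)(2d+8)}$. Choose $\beta$ so that $\epsilon\le\vartheta$, $K\vartheta^{d+2}\ge\Lambda^2$, and Theorem \ref{thm:corr} holds with error $\vartheta$.

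\subsection{The displaced sample}
If $\partial M\ne\emptyset$, extend the embedding of $M$ to its double $\tilde M$ in a larger Euclidean space, and extend $P$ smoothly and positively. Otherwise let $\tilde M=M$. Take a Poisson process of intensity $nP$ on $\tilde M$, and build $W$ from its points in $M$. Rows with $t(x_i)\ge C\epsilon$ agree with those built from all the points. With probability at least $cn^{-1/2}$ there are exactly $n$ points in $M$, and they are then i.i.d. So it suffices to prove the theorem for the Poisson process, with failure probability $2n^{-3}$.

\begin{lemma}\label{lem:move}
With probability at least $1-2n^{-3}$, there are points $\hat x_i\in M$ and a partition $M=\bigcup_iU_i$ with the following properties, where $\hat f=(f(\hat x_i))_i$.
\begin{enumerate}
\item $nP(U_i)=1+O(\vartheta)$, $U_i\subset B(\hat x_i,C\vartheta\epsilon)$ and $|\hat x_i-x_i|\le C\vartheta t_\epsilon(x_i)$.
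\item $\hat x_j-\hat x_i=x_j-x_i+O(\vartheta(\epsilon+|x_j-x_i|))$.
\item If $t(\hat x_i)\ge C\epsilon$, then $|(L\hat f)_i-\cL f(\hat x_i)|\le C\vartheta\|f\|_{C^3}/t_\epsilon(\hat x_i)$ for all $f\in C^3(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following \cite{CG}, divide $M$ and its complement into pieces of diameter at most $C\vartheta\epsilon$ and volume at least $c(\vartheta\epsilon)^d$. By Chernoff's bound, each piece contains its expected number of points up to a relative error $\vartheta$. Split each piece of $M$ into sets $U_i^0$ of equal mass, one for each of its points.

Take $\chi$ from Theorem \ref{thm:corr} on $\tilde M$. For $s\ge\epsilon$, let $\chi_s(x)$ be the average of the $\chi_j$ with the weights $\psi((x-x_j)/s)$, where $\psi$ is as in Appendix \ref{app:corr}. Then $|\chi_s(x_i)-\chi_i|\le C\vartheta s$, and the derivatives of order $k=1,2$ in $(x,s)$ are $O(\vartheta s^{1-k})$.

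Choose a smooth function $s(x)\geq\epsilon$ with $|\nabla^ks|\le Cs^{1-k}$. We take it comparable to $t_\epsilon$ on $M$, and equal to $\epsilon$ outside $M$ and on $\{t\le\epsilon\}$. Let $\pr$ be the nearest point projection onto $\tilde M$, and set
\[
\Phi_0(x)=\pr(x+\chi_\epsilon(x)),\qquad\Phi_1(x)=\pr(x+\chi_{s(x)}(x)).
\]
Both maps are within $O(\vartheta)$ of the identity in $C^1$, so they are diffeomorphisms. The map $\Phi=\Phi_1^{-1}\Phi_0$ is the identity outside $M$ and near $\partial M$. Define $U_i=\Phi(U_i^0)$. Define $\hat x_i=\Phi_1^{-1}\pr(x_i+\chi_i)$ if $t(x_i)\ge\epsilon$, and $\hat x_i=x_i$ otherwise. Then $\hat x_i=\Phi(x_i)+O(\vartheta\epsilon)$, and (1) and (2) follow.

For (3), extend $f$ to $\tilde M$, and expand $f\circ\pr$ to second order at $x_i+\chi_i$. The first moment of the increments is given by Theorem \ref{thm:corr}. The second moment is $\epsilon^2P^{-2/d}I_{x_i}/(d+2)+O(\vartheta\epsilon^2)$, as in \eqref{eq:good}. So $L$ applied to the vector $f\circ\pr(x+\chi)$ equals $\cL f+O(\vartheta\|f\|_{C^3})$. Near $\pr(x_i+\chi_i)$, the function $f\circ\Phi_1^{-1}-f$ has first derivatives $O(\vartheta\|f\|_{C^3})$ and second derivatives $O(\vartheta\|f\|_{C^3}/t_\epsilon(x_i))$. Since $L(x+\chi)$ is bounded, its contribution is of the stated size.
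\end{proof}

\subsection{Comparison with the model kernel}
Consider a patch of diameter $O(\delta)$, where $\delta\ge\epsilon$. For a boundary patch, use Fermi coordinates $\zeta=(y,t)$ that are Euclidean at a point $x_0\in\partial M$. For an interior patch, use normal coordinates $\zeta$ at a point $x_0$ of it.

Let $L^0=\epsilon^{-2}(\mathcal W^0-I)$. In the boundary case, $\mathcal W^0$ is $\mathcal W$ rescaled to the length $2^{1/d}\epsilon P(x_0)^{-1/d}$. In the interior case, it is the average over the ball of radius $\epsilon P(x_0)^{-1/d}$. Let $\mathcal K^0$ be its kernel, and put $\mathcal K=W_{ij}/|\zeta(U_j)|$ on $U_i\times U_j$. Both kernels are $O(\epsilon^{-d})$ and have range $O(\epsilon)$.

By Lemma \ref{lem:move}(1)--(2), sums over the points of a ball of radius $O(\epsilon)$ are Riemann sums with relative error $O(\vartheta+\delta)$. So the KNN radius, and then the rescaled moments $m_1$ and $m_2$, agree with those of the model up to this error. By \eqref{eq:W},
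\begin{equation}\label{eq:kernel}
\int|\mathcal K-\mathcal K^0|(\zeta,\zeta')\,d\zeta'\le C(\vartheta+\delta).
\end{equation}

Take $\delta=\epsilon$ and a row with $t\le C\epsilon$. By \eqref{eq:kernel}, the tangential part of $L\hat\zeta$ is $O(\vartheta/\epsilon)$, and its normal part is $O(1/\epsilon)$. If $f$ satisfies the Neumann condition, then $\partial_tf=O(\epsilon)$ there, so Lemma \ref{lem:move}(3) extends to all rows. Hence
\begin{equation}\label{eq:cons}
\|(L-I)\hat f-\Pi(\cL-1)f\|_Y\le C\vartheta\Lambda^{1/2}\|f\|_{C^3}\qquad\text{if }\partial_\nu f=0 .
\end{equation}

\subsection{An approximate inverse}
Let $\Lambda^{-2a-12}\le\delta\le\Lambda^{-3}$ and $h\in L^2(M)$. Take a partition of unity $\{\varphi_l\}$ with bounded overlap and supports of diameter at most $\delta$. Call $l$ interior if $t\ge10\delta$ on the support, and use a boundary patch otherwise. Take cutoffs $\psi_l$ at scale $\delta$, with bounded overlap, that equal $1$ within distance $\delta$ of the support of $\varphi_l$. We require $\partial_t\psi_l=0$ for $t\le\delta$, and $t\ge5\delta$ on the support of $\psi_l$ if $l$ is interior.

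Extend $\varphi_lh$ antiperiodically with a period that is a large multiple of $\delta$, and solve $L^0(f_l+\epsilon^2g_l)=\varphi_lh$. In a boundary patch, use Proposition \ref{prop:half}. In an interior patch, use \eqref{eq:symb}, so that $D_l\Delta_\zeta f_l=\varphi_lh$ with $D_l=P(x_0)^{-2/d}/(2(d+2))$.

Next, replace $f_l$ by its convolution at scale $\epsilon$ with a smooth one-sided kernel of mass one and vanishing first moments. Absorb the difference into $\epsilon^2g_l$. Define
\[
\se_l(x)=\sup_{B(x,C\epsilon)}\Big(|\nabla^2f_l|+\frac{|\nabla f_l|+|f_l|/\delta}{\min(t_\epsilon,\delta)}\Big)+\Big(\epsilon^{-d}\int_{B(x,C\epsilon)}g_l^2\Big)^{1/2}
\]
within distance $C\epsilon$ of the support of $\psi_l$, and $\se_l=0$ elsewhere. Because of the convolution, the supremum is bounded by local $L^2$ averages of the original functions. Proposition \ref{prop:half}, Parseval's identity and the Poincar\'e inequality for antiperiodic functions then give
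\begin{equation}\label{eq:e}
\|\se_l\|_Y\le C\Lambda\|\varphi_lh\|_Y .
\end{equation}

Let $u_l=\psi_l(f_l+\epsilon^2g_l)$ and $v_l=\widehat{\psi_lf_l}+\epsilon^2\Pi(\psi_lg_l)$. We compare $Lv_l$ with $\Pi L^0u_l$ term by term.
\begin{itemize}
\item In rows with $t\ge C\epsilon$, subtract the first order Taylor polynomial of $\psi_lf_l$ in $\zeta$. This polynomial is annihilated by $L^0$, and $L$ acts on it according to Lemma \ref{lem:move}(3). In the other rows, subtract only the constant term.
\item In both cases, the remainder divided by $\epsilon^2$ is $O(\se_l)$. It changes by $O(\vartheta\se_l)$ when either argument moves within its cell. So \eqref{eq:kernel} applies to it.
\item For $g_l$, the diagonal terms agree exactly. The others are compared by \eqref{eq:kernel} and the Cauchy--Schwarz inequality.
\end{itemize}
Therefore
\[
Lv_l=\Pi\Big[L^0u_l+\sum_k(\cL\zeta^k)\,\partial_k(\psi_lf_l)+O(\delta^{1/2}\se_l)\Big].
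\]
Taylor's formula also gives
\[
L^0u_l=\varphi_lh+D_l(f_l\Delta_\zeta\psi_l+2\partial\psi_l\cdot\partial f_l)+O(\epsilon\se_l/\delta).
\]
Indeed, for $t\le C\epsilon$ we have $L^0\psi_l=O(\delta^{-2})$ because $\partial_t\psi_l=0$, so there the whole commutator is $O(\epsilon\se_l/\delta)$. Summing over $l$ and using \eqref{eq:e}, we get
\begin{equation}\label{eq:param}
\Big\|(L-I)\sum_lv_l-\Pi(h+h_1)\Big\|_Y\le C\Lambda\delta^{1/2}\|h\|_Y,
\end{equation}
where
\[
h_1=\sum_l\Big[\sum_k(\cL\zeta^k)\partial_k(\psi_lf_l)+D_l(f_l\Delta_\zeta\psi_l+2\partial\psi_l\cdot\partial f_l)-\psi_lf_l\Big].
\]

The function $h_1$ involves at most one derivative of the $f_l$. By \eqref{eq:e},
\[
\|t_\epsilon^{1/2}\nabla h_1\|_{L^2}+\|t_\epsilon^{-1/2}h_1\|_{L^2}\le C\Lambda\delta^{-1}\|h\|_Y .
\]
Cut it off within distance $\delta^3$ of the boundary, and mollify at that scale. The result $h_2$ satisfies
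\[
\|h_1-h_2\|_{L^2}\le C\Lambda\delta^{1/2}\|h\|_Y,\qquad\|h_2\|_{C^2}\le C\Lambda\delta^{-2d-7}\|h\|_Y .
\]
Let $f_*=(1-\cL)^{-1}h_2$. By the Schauder estimates, $\|f_*\|_{C^3}\le C\|h_2\|_{C^2}$. Put $v=\sum_lv_l+\hat f_*$ and $f=\sum_l\psi_lf_l+f_*$, both linear in $h$. Since $\vartheta\le\delta^{2d+8}$, \eqref{eq:cons}--\eqref{eq:param} give
\begin{equation}\label{eq:final}
\|(L-I)v-\Pi h\|_Y+\|Ev-f\|_{L^2}\le C\Lambda\delta^{1/2}\|h\|_Y,\qquad\|f\|_{L^2}\le C\Lambda\delta^{-1}\|h\|_Y .
\end{equation}

\subsection{Proof of Theorem \ref{thm:res}}
First take $\delta=\Lambda^{-3}$, and apply \eqref{eq:final} to functions $h$ that are constant on each cell. A Neumann series shows that the square matrix $L-I$ is onto, hence invertible, and that
\begin{equation}\label{eq:stab}
\|(L-I)^{-1}\|_{Y\to L^2}\le C\Lambda^4 .
\end{equation}

Now take $\delta=\Lambda^{-2a-12}$ and $\|h\|_{L^2}=1$. Let $h'=h1_{\{t>12\delta\}}$. The norm of $h-h'$ is $O(\delta^{1/2})$, both in $Y$ and in the dual of $H^1(M)$. Construct $v$ and $f$ from $h'$. By \eqref{eq:final} and \eqref{eq:stab},
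\[
\|E(L-I)^{-1}\Pi h-f\|_{L^2}\le C\Lambda^5\delta^{1/2}.
\]

Only interior patches contribute to this construction, so $f$ satisfies the Neumann condition. On such a patch, $t_\epsilon$ is comparable to a constant, so \eqref{eq:e} also holds in $L^2$. There, the second order coefficients of $\cL$ differ from those of $D_l\Delta_\zeta$ by $O(\delta)$, and $D_l\Delta_\zeta f_l$ is a mollification of $\varphi_lh'$ at scale $\epsilon$. Hence, in the dual of $H^1(M)$,
\[
(\cL-1)f=h'+h_1-h_2+O(\Lambda\delta)=h+O(\Lambda\delta^{1/2}).
\]
The operator $(\cL-1)^{-1}$ is bounded from this dual to $L^2$. We conclude that
\[
\|E(L-I)^{-1}\Pi h-(\cL-1)^{-1}h\|_{L^2}\le C\Lambda^5\delta^{1/2}\le\Lambda^{-a}.
\]
The required properties of the partition follow from Lemma \ref{lem:move}(1). \qed

\end{document}
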